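\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\title[Local Times and Nonlinear SPDEs]{The Local-Time Correspondence for\\
Nonlinear Stochastic Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sM}{\mathscr{M}}
\renewcommand{\Re}{\mathrm{Re}\,}
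\renewcommand{\phi}{\varphi}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\begin{abstract}
Foondun, Khoshnevisan, and Nualart showed that the linear stochastic heat
equation for a L\'evy generator has a spatially continuous solution exactly
when the symmetrized L\'evy process has continuous local times. We prove that
this correspondence holds for multiplicative noise, for symmetric Markov
generators on general state spaces, and point by point. The diffusion
coefficient can be any Borel function of linear growth. It may vanish, and
uniqueness of the solution is not assumed.

At a given time and a given point, the solution is spatially continuous if the
local times are. If they are not, then it is discontinuous unless the noise
degenerates there. If they are unbounded, then it oscillates across the whole
interval of values on which the noise is nondegenerate.

Local times govern regularity in time as well. When the state space is compact
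or the diffusion coefficient is bounded, we find the necessary and sufficient
condition for joint continuity. It is an integral test on the mean local time,
and is strictly stronger than the continuity of local times.
\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

Let $\sL$ be the generator of a Markov process $X$ on a space $F$, and let
$\dot w$ be white noise on $\R_+\times F$. Our subject is the
\emph{nonlinear stochastic heat equation}
\begin{equation}\label{SHE}\left|\begin{split}
 &\partial_t u(t,x)=(\sL u)(t,x)+b(u(t,x))+\sigma(u(t,x))\,\dot w(t,x),\\
 &u(0,x)=u_0(x).
\end{split}\right.\end{equation}
When $\sigma\equiv1$, $b\equiv0$, and $u_0\equiv0$, the solution is a Gaussian
field, which we denote by $H$.

Foondun, Khoshnevisan, and Nualart (2011) discovered that, for a L\'evy
process $X$, the field $H$ mirrors the local times of the symmetrization of
$X$. One of them exists as a function, is continuous in $x$, or is H\"older
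continuous in $x$, precisely when the other is. They extended this to bounded
Lipschitz drifts, and proved an $L^2$ comparison for symmetric Markov processes
on general spaces. Eisenbaum, Foondun, and Khoshnevisan (2011) later tied the
correspondence to Dynkin's isomorphism theorem. In both papers the noise is
additive, and the arguments depend on the fact that $H$ is Gaussian.

The best-known instances of \eqref{SHE} are far from Gaussian. They include
the parabolic Anderson model [$\sigma(u)=u$], the densities of superprocesses
[$\sigma(u)=\sqrt u$], and the stepping-stone model
[$\sigma(u)=\sqrt{u(1-u)}$]. Existence is well understood for Lipschitz
$\sigma$; see Dalang (1999) and Foondun and Khoshnevisan (2009). But the
continuity theorems that we know of use Kolmogorov's criterion, and hence
power-type bounds on the heat kernel. See Walsh (1986), Sanz-Sol\'e and
Sarr\`a (2002), and Surendranath (2025) for Euclidean spaces, and Hambly and
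Yang (2017), Ehnes (2019), and Baudoin, Chen, Chen, and Kj{\ae}rsgaard (2026)
for fractals and metric measure spaces. Khoshnevisan and Sanz-Sol\'e (2022)
give optimal conditions for H\"older continuity when the noise is additive.
Power-type conditions do not reach the threshold for the continuity of local
times, which lies on a logarithmic scale (Barlow, 1988).

Here we prove that the correspondence needs neither linearity nor translation
invariance [Theorems \ref{th:point} and \ref{th:transfer}]. We also connect
local times to regularity in time [Theorem \ref{th:joint}], a connection that
Foondun, Khoshnevisan, and Nualart noted was missing.

Each half of the correspondence meets an obstacle. To prove continuity one
would like to stop the solution when it becomes large. This is not possible,
since a solution can be continuous at every fixed time and yet unbounded on
every time interval [Example \ref{ex:clock}]. Instead we prove an estimate in
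the supremum norm that is integrated in time. We pass from almost every time to
every time by writing $u$ as a conditional expectation of the solution to a
linear equation, whose starting time can be chosen freely.

To prove discontinuity one would like to freeze $\sigma(u)$. This is not
possible either, since $\sigma(u)$ is then as irregular as $u$. Instead we add
to the noise a drift that raises $u$ at a randomly chosen point, and show that
the change of measure is negligible once we average over that point. The
construction relies on a packing inequality for symmetric Markov processes.

Several ingredients are classical. Adding independent noise to a martingale in
order to compare convex functionals is a standard device, in the spirit of
Hajek (1985). The good-$\lambda$ method is from Burkholder (1973). The
second-moment bound for a random Gaussian shift is familiar from minimax
testing (Ingster and Suslina, 2003) and from multiplicative chaos (Shamov,
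2016). The packing inequality starts from the identity of Foster (1949) for
electrical networks.

The paper is organized as follows. The results are stated in \S\ref{sec2}.
Spatial continuity is proved in \S\ref{sec3}, the packing inequality in
\S\ref{sec4}, and spatial discontinuity in \S\ref{sec5}. Section \ref{sec6}
treats joint continuity, and \S\ref{sec7} treats nonsymmetric L\'evy
processes.

We close with some conventions. The norm of $L^k(\P)$ is $\|\cdot\|_k$, and
$C$ is a finite constant that can change from line to line. Suprema and limits
of random fields are taken along a fixed countable dense subset of $F$, and
along rational times when time varies. All of our fields are continuous in
probability. Thus the supremum over an open set dominates, almost surely, the
value at any given point of that set.

\section{\bf Markov generators and multiplicative noise}\label{sec2}

Let $F$ be a locally compact separable metric space, and $m$ a Radon measure
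of full support. Let $X$ be a conservative $m$-symmetric Hunt process on $F$,
with regular Dirichlet form $(\sE,\sD)$ and symmetric transition densities
$p_t(x,y)$. Its resolvent densities are
$r_\lambda(x,y):=\int_0^\infty e^{-\lambda t}p_t(x,y)\,dt$. We assume that
\begin{equation}\label{standing}
 r_1\text{ is bounded and continuous, and }
 \varrho(\lambda):=\sup_{x\in F}r_\lambda(x,x)\to0\text{ as }\lambda\to\infty.
\end{equation}
Finiteness of $r_1(x,x)$ is needed even for $H(t,x)$ to exist. The second part
of \eqref{standing} follows from the first if $F$ is compact [Dini's theorem],
or if $X$ is a L\'evy process. The process $X$ has local times $L^x_t$,
normalized by $\E_zL^x_t=\int_0^tp_s(z,x)\,ds$.

Let $w$ be white noise with intensity $ds\,m(dz)$, and define
\begin{align*}
 (P*f)(t,x)&:=\int_0^t\!\int_Fp_{t-s}(x,z)f(s,z)\,m(dz)\,ds,\\
 (P\circledast g)(t,x)&:=\int_0^t\!\int_Fp_{t-s}(x,z)g(s,z)\,w(ds\,dz).
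\end{align*}
The second integral exists when $g$ is \emph{admissible}, that is, predictable
with $\sup_{s\le T,z\in F}\|g(s,z)\|_2<\infty$ for all $T$.

Throughout, $u_0$ and $b$ are bounded Borel functions, and $\sigma$ is a Borel
function with $|\sigma(y)|\le C(1+|y|)$. A \emph{solution} to \eqref{SHE} is
an admissible field $u$, on any filtered probability space that satisfies the
usual conditions and carries a white noise $w$, such that for every $t>0$ and
$x\in F$,
\begin{equation}
 u(t,x)=(P_tu_0)(x)+(P*b(u))(t,x)+(P\circledast\sigma(u))(t,x)
 \quad\text{a.s.}
\end{equation}
If $b$ and $\sigma$ are Lipschitz, then there is a unique solution, by Picard
iteration and \eqref{BDG} below. Our results apply to every solution. We write
\[
 J(t,x):=(P_tu_0)(x)+(P*b(u))(t,x),\qquad Z:=u-J.
\]
The set of values at which the noise is nondegenerate is
\[
 \sO:=\{y\in\R:\ |\sigma|\text{ is bounded away from $0$ in a neighborhood of }y\}.
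\]
When $\sigma$ is continuous, this is $\{\sigma\neq0\}$.

Our first theorem is the pointwise correspondence. In its statement,
properties of the local times at $x$ refer to $y\mapsto L^y_s$ for $s>0$, under
$\P_x$. Each such property has probability zero or one; see \S\ref{sec:prelim}.

\begin{theorem}\label{th:point}
Let $u$ be a solution to \eqref{SHE}, and fix $t>0$ and $x\in F$.
\begin{enumerate}
\item If the local times are continuous at $x$, then $u(t,\cdot)$ is a.s.\
continuous at $x$.
\item If the local times are discontinuous at $x$, then a.s.\ on
$\{u(t,x)\in\sO\}$,
\[
 \liminf_{y\to x}u(t,y)<u(t,x)<\limsup_{y\to x}u(t,y).
\]
\item If the local times are unbounded at $x$, then a.s.\ on
$\{u(t,x)\in\sO\}$, the interval between these lower and upper limits contains
the connected component of $u(t,x)$ in $\sO$.
\item If the local times are bounded near $x$, and $\sigma(y)=o(|y|)$ as
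$|y|\to\infty$, then $u(t,\cdot)$ is a.s.\ bounded near $x$.
\end{enumerate}
\end{theorem}

When the local times are continuous everywhere, more is true. Let $\eta$ be
the centered Gaussian process with covariance $r_1$; this is the process that
Dynkin's isomorphism associates with the local times. By a \emph{seminorm
over} a set $K$ we mean a functional $N(f)=\sup_{i\ge1}|\Lambda_if|$, where
each $\Lambda_i$ is a finite linear combination of evaluations at points of
$K$.

\begin{theorem}\label{th:transfer}
Suppose the local times have a jointly continuous modification. Let $u$ be a
solution to \eqref{SHE} and $t>0$. Then $u(t,\cdot)$ has a continuous
modification. Moreover, for each compact $K\subset F$ there is a constant $C$
such that every seminorm $N$ over $K$ satisfies
\begin{equation}\label{transfer}
 \|N(Z(t,\cdot))\|_4\le C\,\E N(\eta).
\end{equation}
\end{theorem}

Thus the noise term $Z(t,\cdot)$ inherits every local modulus of continuity
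and every local variation bound of $\eta$. For a converse, the noise must not
be switched off. The natural condition is that
\begin{equation}\label{nondeg}
 \P\{u(t,x)\in\sO\}>0\qquad\text{for all $t>0$ and $x\in F$}.
\end{equation}
This holds if $\sigma$ is continuous and has no zeros. It holds also if $b=0$,
$\inf u_0>0$, and $\sigma$ is continuous and has no zeros in $(0,\infty)$,
because then $\E u(t,x)>0$.

\begin{corollary}\label{cor:equiv}
Under \eqref{nondeg}, the following are equivalent:
\begin{enumerate}
\item $u(t,\cdot)$ has a continuous modification for some $t>0$.
\item $u(t,\cdot)$ has a continuous modification for every $t>0$.
\item The local times of $X$ have a jointly continuous modification.
\end{enumerate}
\end{corollary}

Next we let time vary. For $\delta\in(0,1)$ define
\begin{equation}
 I(x,\delta):=\int_0^\delta\sqrt{\frac{\E_xL^x_s}{\log(1/s)}}\,\frac{ds}{s},
 \qquad
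 \iota(x):=\inf_{U,\delta}\ \sup_{y\in U}I(y,\delta),
\end{equation}
where $U$ ranges over the neighborhoods of $x$. Then $\iota\equiv0$ if and
only if $I(\cdot,\delta)\to0$ uniformly on compact sets as
$\delta\downarrow0$. This condition involves only the diagonal of the heat
kernel.

\begin{theorem}\label{th:joint}
Let $u$ be a solution to \eqref{SHE}.
\begin{enumerate}
\item Suppose $F$ is compact or $\sigma$ is bounded. If $\iota\equiv0$, then
$u$ has a modification that is continuous on $(0,\infty)\times F$.
\item If $\iota(x)>0$ and $t>0$, then a.s.\ on $\{u(t,x)\in\sO\}$,
\[
 \liminf_{(s,y)\to(t,x)}u(s,y)<u(t,x)<\limsup_{(s,y)\to(t,x)}u(s,y).
\]
If $\iota(x)=\infty$, then the interval between these limits contains the
connected component of $u(t,x)$ in $\sO$.
\end{enumerate}
In particular, if \eqref{nondeg} holds, and $F$ is compact or $\sigma$ is
bounded, then $u$ has a jointly continuous modification if and only if
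$\iota\equiv0$.
\end{theorem}

For L\'evy processes, an integral of the form $I(x,\delta)$ appears in
Foondun, Khoshnevisan, and Nualart (2011, \S5), where it serves to prove that
$t\mapsto H(t,x)$ is continuous for one $x$. Theorem \ref{th:joint} says that
it controls the space variable too. Applied to $H$, the theorem and Corollary
\ref{cor:equiv} show that $\iota\equiv0$ implies the continuity of local
times. The converse is false.

\begin{example}\label{ex:clock}
Let $F=[-1,1]$, $\sE(f)=\int_{-1}^1|f'|^2\,dx$ on $H^1$, and
$m(dx)=\exp(-|x|^{-\alpha})\,dx$, where $\alpha>0$. Then $X$ is a time change
of reflected Brownian motion, so its local times are continuous. We claim
that, as $\lambda\to\infty$,
\[
 r_\lambda(0,0)\asymp\varrho(\lambda)\asymp(\log\lambda)^{-1/\alpha}.
\]
Indeed, $r_\lambda(x,x)=\sup_f f(x)^2/(\sE(f)+\lambda\int f^2dm)$. For the
lower bound use a tent function at $0$ of half-width
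$(\log\lambda)^{-1/\alpha}$. For the upper bound take an interval $A\ni x$ of
length $\rho=4(\frac12\log\lambda)^{-1/\alpha}$. Then
$m(A)\ge\frac12\rho\lambda^{-1/2}$ and
$f(x)^2\le2\rho\,\sE(f)+2\int f^2dm/m(A)$.

By \eqref{v:r} below, $\iota\equiv0$ if $\alpha<1$, and $\iota(0)=\infty$ if
$\alpha\ge1$. So for $\alpha\ge1$, the parabolic Anderson model with $u_0=1$
is a.s.\ continuous in $x$ at each fixed time, but is a.s.\ unbounded near
every point $(t,0)$. A related gap for Ornstein--Uhlenbeck processes in
$\ell^2$ was studied by Iscoe, Marcus, McDonald, Talagrand, and Zinn (1990).
\qed
\end{example}

For L\'evy processes, symmetry is not needed.

\begin{theorem}\label{th:Levy}
Let $X$ be any L\'evy process on $\R$ whose symmetrization $\bar X$ has local
times, and let $m$ be Lebesgue measure. Then Theorems \ref{th:point} and
\ref{th:transfer} and Corollary \ref{cor:equiv} hold, with the local times and
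the process $\eta$ being those of $\{\bar X_{t/2}\}_{t\ge0}$. If these local
times are not continuous, then Theorem \ref{th:point}(3) applies at every
$x\in\R$.
\end{theorem}

\begin{example}
Suppose the characteristic exponent of $X$ satisfies
$\Re\Psi(\xi)\sim|\xi|(\log|\xi|)^\alpha$ at infinity, where $\alpha>1$. The
local times of $\bar X$ are continuous if and only if $\alpha>2$, by the
criterion of Barlow (1988). Let $u$ be a nonnegative solution with
$\sigma(u)=u$ or $\sigma(u)=\sqrt{|u|}$, and fix $t>0$. If $\alpha>2$, then
$u(t,\cdot)$ is continuous. If $\alpha\le2$, then a.s.\ it has infimum $0$ and
supremum $\infty$ on every open interval where it is not identically zero.
\qed
\end{example}

\begin{remark}
Two cases are not settled here. We do not know whether Theorem
\ref{th:point}(4) holds for all $\sigma$ of linear growth. And Theorem
\ref{th:joint}(1) does not cover unbounded $\sigma$ on noncompact spaces.
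\qed
\end{remark}

\subsection{Preliminaries}\label{sec:prelim}
Define
\[
 d(x,y):=\|\eta(x)-\eta(y)\|_2,\qquad
 \beta(x):=\inf_{U}\E\sup_{y\in U}(\eta(y)-\eta(x)),
\]
where $U$ ranges over the neighborhoods of $x$. Marcus and Rosen (1992; 2006,
Chapter 9) proved that the local times are $\P_x$-a.s.\ continuous at $x$,
boundedly discontinuous at $x$, or unbounded at $x$, according as $\eta$ is.
By the zero-one laws and the integrability of Gaussian suprema, these three
cases are $\beta(x)=0$, $0<\beta(x)<\infty$, and $\beta(x)=\infty$. They also
proved that the local times have a jointly continuous modification iff $\eta$
has a continuous one. The latter holds iff $\beta\equiv0$ (Marcus and Rosen,
2006, \S5.3).

The space $\sD$, with $\sE_\lambda(f):=\sE(f)+\lambda\int f^2dm$, is the
reproducing kernel Hilbert space of $r_\lambda$. We identify its elements with
their continuous versions. If $K$ is compact and $U\supset K$ is open, then by
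regularity there is a \emph{cutoff}: a function $\phi\in\sD$ with compact
support in $U$, such that $0\le\phi\le1$, and $\phi=1$ on $K$. See Fukushima,
\=Oshima, and Takeda (1994) for the general theory.

If $\nu$ is a finitely supported signed measure, then
\begin{equation}\label{gram}
 q_\nu(s):=\Big\|\int p_s(x,\cdot)\,\nu(dx)\Big\|^2_{L^2(m)}
 =\iint p_{2s}\,d\nu\,d\nu\quad\text{is nonincreasing in $s$},
\end{equation}
and $\int_0^\infty e^{-2\lambda s}q_\nu(s)\,ds=\frac12\iint r_\lambda\,d\nu\,d\nu$.
Let $\eta_\lambda$ be the centered Gaussian process with covariance
$r_\lambda$. For $\lambda\ge1$ the kernel $r_1-r_\lambda$ is a covariance, so
that $\E N(\eta_\lambda)\le\E N(\eta)$ for every seminorm $N$.

Put $v(x,\tau):=\int_0^\tau p_{2s}(x,x)\,ds=\frac12\E_xL^x_{2\tau}$. Because
$p_s(x,x)$ is nonincreasing,
\begin{equation}\label{v:r}
 \tfrac14r_{1/\tau}(x,x)\le v(x,\tau)\le4r_{1/\tau}(x,x),\qquad
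 v(x,\tau)\le\E_xL^x_\tau\le2v(x,\tau).
\end{equation}
For $\lambda\ge0$ let
$H_\lambda(t,x):=\int_0^t\int_Fe^{-\lambda(t-s)}p_{t-s}(x,z)\,w(ds\,dz)$, so
that $H_0=H$. Then
\begin{equation}\label{incr}\begin{split}
 \|H_\lambda(t,x)-H_\lambda(t,y)\|_2&\le e^td(x,y),\\
 \|H_\lambda(t+\tau,x)-H_\lambda(t,x)\|_2^2&\le2v(x,\tau).
\end{split}\end{equation}
The first bound follows from \eqref{gram}. For the second, set
$q(s):=e^{-\lambda s}p_s(x,x)$. The left side equals
\[
 \int_0^\tau q(2s)\,ds+\int_0^t[q(2s)-2q(2s+\tau)+q(2s+2\tau)]\,ds,
\]
and the last integral is at most
$\int_0^t[q(2s)-q(2s+\tau)]\,ds\le\frac12\int_0^\tau q(s)\,ds$.

It follows that $H$ is continuous in $L^2(\P)$, and hence so is
$P\circledast g$ for admissible $g$. By \eqref{gram} and the strong continuity
of the semigroup, $(t,x)\mapsto p_t(x,\cdot)$ is continuous from
$(0,\infty)\times F$ into $L^2(m)$. By Scheff\'e's lemma it is also continuous
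into $L^1(m)$. Therefore $J$ has continuous paths on $(0,\infty)\times F$, and
$u$ is continuous in $L^2(\P)$ there. Also, $|J|$ is bounded by a constant on
each $[0,T]\times F$.

Finally, the Burkholder and Minkowski inequalities give, for $k\in\{2,4\}$,
\begin{equation}\label{BDG}
 \sup_{t\le T,\,x\in F}e^{-\lambda t}\|(P\circledast g)(t,x)\|_k
 \le C\sqrt{\varrho(\lambda)}\sup_{t\le T,\,x\in F}e^{-\lambda t}\|g(t,x)\|_k .
\end{equation}

\section{\bf Spatial continuity: Proof of Theorem \ref{th:transfer}}\label{sec3}

Fix a solution $u$ and a time $T$. Since $J$ is bounded, there are constants
$\kappa_1,\kappa_2>0$ such that
\begin{equation}\label{kappa}
 \sigma(u)^2\le\kappa_1^2+\kappa_2^2Z^2\qquad\text{on }[0,T]\times F.
\end{equation}
If $\sigma(y)=o(|y|)$, then $\kappa_2$ can be taken as small as we like. Write
$\|f\|_U:=\sup_{x\in U}|f(x)|$. The next proposition yields Theorem
\ref{th:transfer}, as well as parts (1) and (4) of Theorem \ref{th:point}.

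\begin{proposition}\label{pr:transfer}
There is a universal constant $c_0>0$ with the following property. Let $U$ be
a relatively compact open set such that $\E\|\eta\|_U<\infty$, and
$\kappa_2\E\|\eta_\lambda\|_U\le c_0$ for some $\lambda\ge1$. Then
\eqref{transfer} holds for each compact $K\subset U$ and each $t\in(0,T]$.
\end{proposition}

Its proof uses a Gaussian bound, a localization, and a linear majorant. We
take these in turn.

\subsection{A Gaussian bound}
Inequalities between symmetric matrices are meant in the sense of quadratic
forms.

\begin{lemma}\label{lem:mart}
Let $M$ be a continuous martingale in $\R^n$ with $M_0=0$, let $N$ be a
seminorm on $\R^n$, and let $G$ be a centered Gaussian vector with covariance
$\Sigma$. Let $A\ge0$ be a random variable. Suppose that for each $y>0$ there
is a stopping time $T_y$ such that $\langle M\rangle_{T_y}\le y^2\Sigma$, and
$T_y=\infty$ on $\{A\le y\}$. Then, for a universal constant $C$,
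\[
 \Big\|\sup_sN(M_s)\Big\|_4\le C\,\E N(G)\,\|A\|_4 .
\]
\end{lemma}

\begin{proof}
First suppose that $\langle M\rangle_\infty\le\Sigma$, and let $\zeta$ be an
independent standard Gaussian vector. For each $\theta\in\R^n$, the process
$\exp(i\theta\cdot M+\frac12\theta\cdot\langle M\rangle\theta)$ is a bounded
martingale. Hence $M_\infty+(\Sigma-\langle M\rangle_\infty)^{1/2}\zeta$ has
the characteristic function of $G$. By Jensen's inequality,
$\E N(M_\infty)\le\E N(G)$.

In general, put $N^*:=\sup_sN(M_s)$ and $S:=\inf\{s:N(M_s)\ge y\}$. Apply the
preceding bound and Doob's inequality, conditionally on the past at time $S$,
to $M_{(S+\cdot)\wedge T_{\delta y}}-M_{S\wedge T_{\delta y}}$. This gives
\[
 \P\{N^*>2y,\ A\le\delta y\}\le\delta\,\E N(G)\,\P\{N^*\ge y\}.
\]
Suppose $\delta\,\E N(G)\le1/32$, and integrate against $4y^3dy$ over $(0,k)$:
\[
 \tfrac1{16}\E(N^*\wedge2k)^4\le\delta^{-4}\E A^4+\tfrac1{32}\E(N^*\wedge k)^4 .
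\]
Rearrange and let $k\to\infty$ to find that
$\E(N^*)^4\le32\,\delta^{-4}\E A^4$.
\end{proof}

Define the maximal function
\[
 (\sM Y)(t):=\sup_{0<\delta\le t}\Big(\frac1\delta\int_{t-\delta}^tY_s^2\,ds\Big)^{1/2}.
\]
The Hardy--Littlewood inequality, applied to $Y^2$, says that for every $T'$,
\begin{equation}\label{HL}
 \int_0^{T'}(\sM Y)(t)^4\,dt\le C\int_0^{T'}Y_t^4\,dt.
\end{equation}

\begin{lemma}\label{lem:conv}
Let $g$ be admissible, and let $Y$ be a predictable process with
$|g(s,z)|\le Y_s$ for almost all $(s,z,\omega)$. Put
$Y^\lambda_s:=e^{-\lambda s}Y_s$. There is a universal constant $C$ such that:
\begin{enumerate}
\item If $N$ is a seminorm over $F$ and $\lambda,t>0$, then
\[
 e^{-\lambda t}\|N((P\circledast g)(t,\cdot))\|_4
 \le C\,\E N(\eta_\lambda)\,\|(\sM Y^\lambda)(t)\|_4 .
\]
\item If $N$ is a seminorm over $[0,T]\times F$ and $\lambda\ge0$, then
\[
 \|N(e^{-\lambda t}P\circledast g)\|_4
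 \le C\,\E N(H_\lambda)\,\Big\|\operatorname*{ess\,sup}_{s\le T}Y^\lambda_s\Big\|_4 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $N$ involves finitely many points.
For (1), consider the martingale with one coordinate
\[
 M_s(x):=e^{-\lambda t}\int_0^{s\wedge t}\!\!\int_Fp_{t-r}(x,z)g(r,z)\,w(dr\,dz)
\]
for each of those points $x$. Define
\[
 T_y:=\inf\Big\{s\le t:\ \int_r^s(Y^\lambda_{r'})^2\,dr'>y^2(t-r)
 \text{ for some }r\le s\Big\},
\]
where $\inf\varnothing:=\infty$. Then $T_y=\infty$ if
$(\sM Y^\lambda)(t)\le y$. In all cases, the integral of
$(Y^\lambda)^2\1_{[0,T_y]}$ over $[t-\delta,t]$ is at most $y^2\delta$, for
every $\delta\le t$. By \eqref{gram}, the function $e^{-2\lambda s}q_\nu(s)$ is
a positive mixture of indicators of intervals $[0,\delta]$. Consequently,
\begin{align*}
 \Big\langle\int M\,d\nu\Big\rangle_{T_y}
 &\le\int_0^{T_y\wedge t}(Y^\lambda_r)^2e^{-2\lambda(t-r)}q_\nu(t-r)\,dr\\
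 &\le y^2\int_0^te^{-2\lambda s}q_\nu(s)\,ds\le y^2\iint r_\lambda\,d\nu\,d\nu .
\end{align*}
Now apply Lemma \ref{lem:mart}.

For (2), use the same martingale with one coordinate for each point $(t,x)$,
and set $T_y:=\inf\{s\le T:\int_0^s\1\{Y^\lambda_r>y\}\,dr>0\}$. Then
$\langle M\rangle_{T_y}$ is at most $y^2$ times the covariance of $H_\lambda$.
\end{proof}

\subsection{Localization}
Lemma \ref{lem:conv} requires a bound on $g$ over all of $F$. The next lemma
lets us move a cutoff inside the stochastic integral, at a cost that involves
only pointwise moments.

\begin{lemma}\label{lem:comm}
Let $\phi$ be a cutoff. There is a constant $C$ such that for all admissible
$g$, all $t>0$, and all seminorms $N$ over $F$,
\[
 \big\|N\big(\phi\,(P\circledast g)(t,\cdot)-(P\circledast(\phi g))(t,\cdot)\big)\big\|_4
 \le Ce^t\,\E N(\eta)\sup_{s\le t,\,z\in F}\|g(s,z)\|_4 .
\]
\end{lemma}

\begin{proof}
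Set $c_{s,z}(x):=(\phi(x)-\phi(z))p_s(x,z)$. We claim that
\begin{equation}\label{HS}
 \int_0^\infty\!\!\int_Fe^{-2s}\sE_1(c_{s,z})\,m(dz)\,ds<\infty .
\end{equation}
Grant this for the moment. The field in the lemma is then a modification of
the $\sD$-valued integral $f:=\int_0^t\int_Fc_{t-s,z}\,g(s,z)\,w(ds\,dz)$. The
Burkholder inequality in Hilbert space gives
$\|\sE_1(f)^{1/2}\|_4\le Ce^t\sup\|g(s,z)\|_4$. By the reproducing property,
\[
 |\Lambda_if|\le\sE_1(f)^{1/2}\|\Lambda_i\eta\|_2\le2\,\sE_1(f)^{1/2}\,\E N(\eta),
\]
and the lemma follows.

To prove \eqref{HS}, let $A:=1-\sL$, let $\Pi$ be its spectral resolution, and
let $\Phi$ be multiplication by $\phi$. The operator $\Phi e^{-sA}$ is
Hilbert--Schmidt for $s>0$, because $\int\phi(x)^2p_{2s}(x,x)\,m(dx)<\infty$.
So there is a Radon measure $\Theta$ on $[1,\infty)^2$ with
$\Theta(E\times E')=\|\Pi(E)\Phi\Pi(E')\|_{HS}^2$ for bounded Borel sets
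$E,E'$. The commutator $K_s:=\Phi e^{-sA}-e^{-sA}\Phi$ has kernel
$e^{-s}c_{s,z}(x)$. By the spectral theorem, the integral in \eqref{HS} equals
\begin{align*}
 \int_0^\infty\|A^{1/2}K_s\|_{HS}^2\,ds
 &=\int\!\!\int_0^\infty\alpha\,(e^{-s\alpha}-e^{-s\alpha'})^2\,ds\,\Theta(d\alpha\,d\alpha')\\
 &=\int\frac{\alpha}{\alpha+\alpha'}\,\frac{(\alpha-\alpha')^2}{2\alpha\alpha'}\,d\Theta .
\end{align*}
Next compute $\int_0^\infty\langle K_\epsilon,K_s\rangle_{HS}\,ds$ in two
ways, once spectrally and once by kernels. All integrands are nonnegative, and
we obtain
\begin{align*}
 &\int(e^{-\epsilon\alpha}-e^{-\epsilon\alpha'})\Big(\frac1\alpha-\frac1{\alpha'}\Big)d\Theta\\
 &\qquad=e^{-\epsilon}\iint(\phi(x)-\phi(z))^2p_\epsilon(x,z)r_1(x,z)\,m(dx)\,m(dz)
 \le2\epsilon\varrho(1)\sE(\phi).
\end{align*}
Divide by $\epsilon$ and let $\epsilon\downarrow0$. Fatou's lemma yields
$\int(\alpha-\alpha')^2(\alpha\alpha')^{-1}d\Theta\le2\varrho(1)\sE(\phi)$,
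which proves \eqref{HS}.
\end{proof}

\subsection{A linear majorant}
Let $B_1$ and $B_2$ be independent white noises, and write $\circledast_i$ for
stochastic convolution with respect to $B_i$. Consider the linear equation
\begin{equation}\label{V}
 V=\kappa_1\,P\circledast_11+\kappa_2\,P\circledast_2V .
\end{equation}
Let $V_0:=0,V_1,V_2,\dots$ be its Picard iterates. By \eqref{standing} and
\eqref{BDG}, they converge to the solution $V$ in $L^4(\P)$, uniformly on each
$[0,T']\times F$, and their fourth moments are uniformly bounded there.

\begin{lemma}\label{lem:couple}
On a product space $\Omega\times\Omega'$ there are fields $V^{(\vartheta)}$,
$0\le\vartheta\le1$, such that $V^{(\vartheta)}(\cdot-\vartheta,\cdot)$ has
the law of $V$, and
\[
 Z(t,x)=\E'V^{(\vartheta)}(t,x)\quad\text{a.s., for each }(t,x)\in[0,T]\times F.
\]
Here $\E'$ denotes integration over $\Omega'$. In particular,
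$\sup_{t\le T,x\in F}\|u(t,x)\|_4<\infty$.
\end{lemma}

\begin{proof}
Define the predictable column vector
\[
 \theta:=\frac{\sigma(u)}{\kappa_1^2+\kappa_2^2Z^2}\,(\kappa_1,\kappa_2Z)^\top
\]
on $[0,T]\times F$, and set $\theta:=0$ at all other times. Then
$|\theta|\le1$ by \eqref{kappa}, and
$\kappa_1\theta_1+\kappa_2Z\theta_2=\sigma(u)$ up to time $T$. Let $\Omega'$
carry a pair $w'$ of independent white noises on $[-1,\infty)\times F$. By
L\'evy's characterization,
\[
 dB:=\theta\,dw+(\mathrm{Id}-\theta\theta^\top)^{1/2}\,dw'
\]
is a pair of independent white noises in the product filtration. Let
$V^{(\vartheta)}$ solve \eqref{V} with these noises, started from zero at time
$-\vartheta$.

The operation $\E'$ annihilates stochastic integrals against $w'$, and
commutes with those against $w$; one checks this on simple integrands. Thus
$\bar V:=\E'V^{(\vartheta)}$ solves
$\bar V=P\circledast(\kappa_1\theta_1+\kappa_2\theta_2\bar V)$ on $[0,T]$. So
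does $Z$. By \eqref{BDG}, this equation has only one admissible solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:transfer}]
Let $\phi$ be a cutoff for $K\subset U$, and define
\[
 \tn{f}^4:=\int_0^{T+1}e^{-4\lambda s}\,\E\|f(s,\cdot)\|_U^4\,ds .
\]
We write
\begin{align*}
 \phi V_{n+1}&=\kappa_1\phi\,(P\circledast_11)
 +\kappa_2\big[\phi\,(P\circledast_2V_n)-P\circledast_2(\phi V_n)\big]\\
 &\qquad+\kappa_2\,P\circledast_2(\phi V_n).
\end{align*}
Because $\E\|\eta\|_U<\infty$, Lemmas \ref{lem:conv}(1) and \ref{lem:comm}
bound the norms of the first two terms, uniformly in $n$. To the third we
apply Lemma \ref{lem:conv}(1) with $Y_s:=\|\phi V_n(s,\cdot)\|_U$, and then
\eqref{HL}. The outcome is
\[
 \tn{\phi V_{n+1}}\le C+C_0\kappa_2\,\E\|\eta_\lambda\|_U\,\tn{\phi V_n},
\]
where $C_0$ is universal. Take $c_0:=1/(2C_0)$. Then
$\sup_n\tn{\phi V_n}<\infty$, and $\tn{\phi V}<\infty$ by Fatou's lemma.

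Now put $Y_s:=\|\phi Z(s,\cdot)\|_U$ and $\tilde Y_s:=\|\phi V(s,\cdot)\|_U$.
Lemma \ref{lem:couple} and the inequalities of Minkowski and Jensen imply that
\[
 \E(\sM Y)(t)^4\le\E(\sM\tilde Y)(t+\vartheta)^4
 \qquad\text{for every }\vartheta\in[0,1].
\]
We integrate over $\vartheta$ and use \eqref{HL} again. Since
$\tn{\phi V}<\infty$, this shows that $(\sM Y)(t)\in L^4(\P)$ at the given
time $t$.

Finally, $|\phi\,\sigma(u)|\le\kappa_1+\kappa_2Y$ almost everywhere. Lemma
\ref{lem:conv}(1), with $\lambda=1$, gives \eqref{transfer} with
$P\circledast(\phi\sigma(u))$ in place of $Z$. Lemma \ref{lem:comm} then gives
it for $\phi Z$, which equals $Z$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transfer}]
Let $U\supset K$ be open and relatively compact. Let $N_\delta(f)$ be the
supremum of $|f(x)-f(y)|$ over $x,y\in U$ whose distance in $F$ is less than
$\delta$. Since $\eta$ is continuous, $\E\|\eta\|_U<\infty$ and
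$\E N_\delta(\eta)\to0$ as $\delta\downarrow0$. If $U$ has a $\delta$-net with
$n_\delta$ points, then
\[
 \E\|\eta_\lambda\|_U\le n_\delta\sqrt{\varrho(\lambda)}+\E N_\delta(\eta).
\]
Hence $\E\|\eta_\lambda\|_U\to0$ as $\lambda\to\infty$, and Proposition
\ref{pr:transfer} yields \eqref{transfer}. Now use \eqref{transfer} for the
compact set $\bar U$ and the seminorms $N_\delta$. It shows that $Z(t,\cdot)$
is a.s.\ uniformly continuous along a dense subset of $U$. As $U$ can be
arbitrarily large and $J$ is continuous, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:point}, parts (1) and (4)]
For an open set $U\ni x$ let $N_U(f):=\sup_{y\in U}|f(y)-f(x)|$. Then
$\E\|\eta_\lambda\|_U\le\sqrt{\varrho(\lambda)}+\E N_U(\eta)$. If
$\beta(x)=0$, then $\E N_U(\eta)\to0$ as $U$ shrinks to $x$. So Proposition
\ref{pr:transfer} applies to some $U\ni x$, and \eqref{transfer} shows that
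$N_{U'}(Z(t,\cdot))$ decreases to $0$ a.s.\ as $U'$ shrinks to $x$. This is
(1).

For (4), choose $U\ni x$ with $\E\|\eta\|_U<\infty$. Then choose $\kappa_2$ so
small that the proposition applies with $\lambda=1$.
\end{proof}

\section{\bf A packing inequality}\label{sec4}

The next estimate relates the metric $d$ to the diagonal of the resolvent.
Informally, it says that capacity is almost additive over $d$-separated
points. Let $B(x,\rho)$ denote the open $d$-ball.

\begin{proposition}\label{pr:pack}
Let $\lambda\ge1$ and $\rho>0$. Let $S$ be a finite set such that
$r_\lambda(x,x)\le\rho^2$ for $x\in S$, and $d(x,y)\ge2\rho$ for distinct
$x,y\in S$. If $f\in\sD$ and $f\ge1$ on $S$, then
\[
 |S|\le2\rho^2\sE_\lambda(f).
\]
\end{proposition}

\begin{proof}
By regularity, every function on $S$ is the restriction of an element of
$\sD$. Hence $(r_\lambda(x,y))_{x,y\in S}$ has an inverse $Q^\lambda$, which
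is the matrix of the form $g\mapsto\min\{\sE_\lambda(f):f|_S=g\}$. This form is
Markovian, so $Q^\lambda$ has nonpositive off-diagonal entries and nonnegative
row sums. The minimizer for $g=\1_{\{x\}}$ is
$f_x^\lambda:=\sum_yQ^\lambda_{xy}r_\lambda(y,\cdot)$. It is nonnegative,
because $|f^\lambda_x|$ is also a minimizer. By the resolvent equation,
\begin{equation}\label{Qmono}
 Q^\lambda_{xy}-Q^1_{xy}=\big(Q^1(r_1-r_\lambda)Q^\lambda\big)_{xy}
 =(\lambda-1)\int f^1_xf^\lambda_y\,dm\ge0 .
\end{equation}
Since $2r_1(x,y)=r_1(x,x)+r_1(y,y)-d(x,y)^2$, we have Foster's identity in the
form
\[
 |S|=\sum_{x,y}Q^1_{xy}r_1(x,y)
 =\sum_xr_1(x,x)\sum_yQ^1_{xy}+\frac12\sum_{x\ne y}|Q^1_{xy}|\,d(x,y)^2 .
\]
Therefore $\sum_{x\neq y}|Q^1_{xy}|\le|S|/(2\rho^2)$. On the other hand,
$Q^\lambda_{xx}\ge1/r_\lambda(x,x)\ge\rho^{-2}$. These bounds and
\eqref{Qmono} give
\[
 \sE_\lambda(f)\ge\sE_\lambda(f\wedge1)\ge\sum_{x,y}Q^\lambda_{xy}
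 \ge\frac{|S|}{\rho^2}-\frac{|S|}{2\rho^2}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:energy}
Let $\lambda\ge1$, and let $\nu$ be a finitely supported positive measure of
mass at most one. Suppose that $r_\lambda(x,x)\le\rho^2$ and
$\nu(B(x,2\rho))\le\epsilon$ for all $x$ in its support. Then
$\iint r_\lambda\,d\nu\,d\nu\le8\rho^2\epsilon$.
\end{corollary}

\begin{proof}
Let $f:=\int r_\lambda(x,\cdot)\,\nu(dx)$ and
$W:=\int f\,d\nu=\sE_\lambda(f)$. Apply the proposition to $f/y$ and a maximal
$2\rho$-separated subset of $\{f\ge y\}\cap\operatorname{supp}\nu$. It gives
$\nu\{f\ge y\}\le2\rho^2\epsilon W/y^2$. Hence
\[
 W\le\int_0^\infty\min(1,2\rho^2\epsilon W/y^2)\,dy=2\sqrt{2\rho^2\epsilon W}.
 \qedhere
\]
\end{proof}

\section{\bf Spatial discontinuity: Proof of Theorem \ref{th:point}}\label{sec5}

From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$L^2(ds\,m(dz))$, and $a=(t_a,x_a)$ denotes a point of space-time.

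\begin{definition}\label{def:peaks}
Let $t,\gamma>0$. We say that $(t,x_0)$ has \emph{hidden peaks of height}
$\gamma$ if the following holds for every small $\epsilon>0$. There is a
probability measure $\mu$ on finitely many points $a$, with
$t_a\in[t-\epsilon,t]$ and $x_a$ within $\epsilon$ of $x_0$, and there are
nonnegative functions $h_a\in L^2$ that vanish outside
$[t-\epsilon,t]\times F$, such that:
\begin{enumerate}
\item $P*h_a\le\gamma$ everywhere, and $(P*h_a)(a)=\gamma$;
\item $\iint\exp\langle h_a,h_{a'}\rangle\,\mu(da)\,\mu(da')\le1+\epsilon$.
\end{enumerate}
The peaks are \emph{spatial} if $t_a=t$ for all $a$.
\end{definition}

Adding $h_a$ to the noise raises $H(a)$ by $\gamma$. Condition (2) says that
this can hardly be detected when $a$ is random. We first show that hidden
peaks force every solution to oscillate, and then construct them.

\subsection{From hidden peaks to oscillation}

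\begin{proposition}\label{pr:osc}
Suppose $(t,x_0)$ has hidden peaks of height $\gamma$. Let $y_-<y_+$ satisfy
$[y_-,y_+]\subset\sO$, and define
\[
 c:=\frac{\inf_{[y_-,y_+]}|\sigma|}{y_+-y_-},\qquad
 \Gamma(y):=y+\frac{c\gamma}{1+c\gamma}\,(y_+-y).
\]
Then for every solution $u$, a.s.\ on $\{y_-<u(t,x_0)<y_+\}$,
\[
 \limsup_{a\to(t,x_0)}u(a)\ge\Gamma(u(t,x_0)).
\]
If the peaks are spatial, then $a$ can be restricted to $\{t\}\times F$.
\end{proposition}

\begin{proof}
Fix $0<\epsilon<\tau<t$, and take $\mu$ and $h_a$ from the definition. Put
$t_0:=t-\tau$ and $y:=u(t_0,x_0)$. We will let $\epsilon\downarrow0$ first and
$\tau\downarrow0$ next.

\emph{Step 1: A change of measure.} Define
\[
 \psi(z):=c\,(y_+-z)\1_{[y_-,y_+]}(z),\qquad
 \chi:=\psi(u)/\sigma(u)\quad[0/0:=0].
\]
Then $\chi$ is predictable and $|\chi|\le1$. Let $D_a$ be the terminal value
of the exponential martingale of $\int h_a\chi\,dw$, and put
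$d\Q_a:=D_a\,d\P$. The product $D_aD_{a'}$ is the exponential martingale of
$\int(h_a+h_{a'})\chi\,dw$ times $\exp\langle\chi h_a,\chi h_{a'}\rangle$.
Since $h_a,h_{a'}\ge0$, it follows that
$\E(D_aD_{a'})\le\exp\langle h_a,h_{a'}\rangle$. Thus
$\|\int D_a\,\mu(da)-1\|_2^2\le\epsilon$, and for every event $E$,
\begin{equation}\label{TV}
 \P(E)\le\int\Q_a(E)\,\mu(da)+\sqrt\epsilon .
\end{equation}

\emph{Step 2: The equation under $\Q_a$.} The measures $\Q_a$ and $\P$ agree
up to time $t_0$. By Girsanov's theorem,
$d\tilde w:=dw-h_a\chi\,ds\,dm$ is a white noise under $\Q_a$. Restarting the
equation at time $t_0$, we find that for $s\in[t_0,t]$,
\begin{equation}\label{restart}
 u(s,z)=\big(P_{s-t_0}u(t_0,\cdot)\big)(z)+R(s,z)+e(s,z).
\end{equation}
Here $R:=P*(h_a\psi(u))$, and $e$ is the sum of the convolutions of $b(u)$ and
of $\sigma(u)\,d\tilde w$ over the time interval $[t_0,s]$. Note that
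$0\le R\le\gamma\sup\psi$.

Let $\Lambda$ be the supremum of $\|u(s,z)\|_{L^2(\Q_a)}$ over
$[t_0,t]\times F$. It is finite, by Lemma \ref{lem:couple} and the
Cauchy--Schwarz inequality. By \eqref{v:r} and \eqref{restart},
\[
 \sup\|e(s,z)\|_{L^2(\Q_a)}\le C\tau+C\sqrt{\varrho(1/\tau)}\,(1+\Lambda),
 \qquad\Lambda\le C+\sup\|e(s,z)\|_{L^2(\Q_a)} .
\]
So for small $\tau$ we have $\|e(s,z)\|_{L^2(\Q_a)}\le\delta(\tau)$, where
$\delta(\tau)\to0$, and $\delta$ depends on neither $\epsilon$ nor $a$. Define
$\Delta:=u-y-R$ and $g(z):=\|u(t_0,z)-y\|_2$. Then
\begin{equation}\label{Delta}
 \E_{\Q_a}|\Delta(s,z)|\le\delta(\tau)+(P_{s-t_0}g)(z).
\end{equation}

Fix $\theta\in(0,y_+-y_-)$. On the event $G:=\{y_-+\theta\le y\le y_+\}$,
\begin{equation}\label{pointwise}
 \psi(u)+cR\ge c\,(y_+-y)-C_\theta|\Delta|,\qquad
 C_\theta:=c\,(y_+-y_-)/\theta .
\end{equation}
Indeed, where $u\ge y_-$ we have $\psi(u)\ge c(y_+-u)=c(y_+-y-R-\Delta)$.
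Where $u<y_-$ we have $\Delta<-\theta$, and the right side of
\eqref{pointwise} is negative.

\emph{Step 3: A lower bound for $R(a)$.} Run $X$ from $x_a$, independently of
the noise, up to time $\ell:=t_a-t_0$. For a space-time function $f$ write
$f_r:=f(t_a-r,X_r)$, and set $A_r:=\int_0^r(h_a)_{r'}\,dr'$. By the Markov
property, $\E_{x_a}A_\ell=\gamma$ and $\E_{x_a}A_\ell^2\le2\gamma^2$. For
bounded $f\ge0$, the Markov property and Fubini's theorem also give
\[
 \E_{x_a}\int_0^\ell ce^{-cA_r}\big(P*(h_af)\big)_r\,dA_r
 =\E_{x_a}\int_0^\ell(1-e^{-cA_r})f_r\,dA_r .
\]
Equivalently,
\begin{equation}\label{FK}
 \big(P*(h_af)\big)(a)=\E_{x_a}\int_0^\ell e^{-cA_r}\big(f+c\,P*(h_af)\big)_r\,dA_r .
\end{equation}
The choice $f=1$ shows that
$\E_{x_a}\int_0^\ell e^{-cA_r}dA_r\ge\gamma/(1+c\gamma)$. The choice
$f=\psi(u)$ and \eqref{pointwise} then show that, on $G$,
\[
 u(a)=y+R(a)+\Delta(a)\ge\Gamma(y)-\Xi_a,\qquad
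 \Xi_a:=|\Delta(a)|+C_\theta\,\E_{x_a}\int_0^\ell|\Delta|_r\,dA_r .
\]

\emph{Step 4: Conclusion.} We have
$\E_{x_a}\int_0^\ell(P_{\ell-r}g)(X_r)\,dA_r=\E_{x_a}[A_\ell\,g(X_\ell)]$. So
\eqref{Delta} and the Cauchy--Schwarz inequality yield
\[
 \E_{\Q_a}\Xi_a\le(1+2\gamma C_\theta)\Big[\delta(\tau)+\sqrt{(P_\ell g^2)(x_a)}\Big].
\]
As $\epsilon\downarrow0$, $(P_\ell g^2)(x_a)$ tends to $(P_\tau g^2)(x_0)$,
uniformly in $a$. The latter tends to $0$ with $\tau$, because $X$ is right
continuous, and $u$ is bounded and continuous in $L^2(\P)$.

Let $U$ be a fixed neighborhood of $(t,x_0)$, taken in $\{t\}\times F$ if the
peaks are spatial. Consider the event
$E:=G\cap\{\sup_Uu<\Gamma(y)-\theta\}$. For small $\epsilon$, every point $a$
lies in $U$, so $\Q_a(E)\le\Q_a\{\Xi_a>\theta\}$. By \eqref{TV}, $\P(E)\to0$
as $\tau\downarrow0$. But $y\to u(t,x_0)$ in probability, and $\Gamma$ is
continuous. Therefore, a.s.\ on $\{y_-+\theta<u(t,x_0)<y_+\}$, we have
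$\sup_Uu\ge\Gamma(u(t,x_0))-\theta$. Let $\theta\downarrow0$ and shrink $U$.
\end{proof}

Since $-u$ solves an equation of the same type, there is a matching bound for
the lower limit.

\subsection{Construction of hidden peaks}
For $a=(t,x)$ and $0<\tau\le t$ define
$k_{a,\tau}(s,z):=p_{t-s}(x,z)\1_{(t-\tau,t)}(s)$. Then
\begin{equation}\label{Kato}
 P*k_{a,\tau}\le v(x,\tau)\ \text{ everywhere, and }\
 (P*k_{a,\tau})(a)=\|k_{a,\tau}\|^2=v(x,\tau).
\end{equation}
Only the inequality needs proof. If $0\le s\le\tau$, then
\[
 (P*k_{a,\tau})(t-s,z)=\int_s^\tau p_{2r-s}(z,x)\,dr
 \le\tfrac12\E_zL^x_{2\tau}\le\tfrac12\E_xL^x_{2\tau},
\]
by the strong Markov property at the hitting time of $x$. Before time $t-\tau$
the function vanishes, and after time $t$ it evolves by the semigroup.

\begin{lemma}\label{lem:hide}
For every $\epsilon>0$, the following holds for all large $n$. Let $\mu$ be a
probability measure on finitely many points $a$. For $j\ge n$, let the pair
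$(e_j(a),\rho_j(a))$ be either $(0,0)$ or
$(k_{a,\tau}/\|k_{a,\tau}\|,\|k_{a,\tau}\|)$ for some $\tau=\tau_j(a)$, the
latter for only finitely many $j$. Suppose that, for all $j\ge n$ and all $a$,
\begin{equation}\label{spread}
 \Big\|\int e_j\,d\mu\Big\|\le\exp(-2^j/5),\qquad
 \Sigma(a):=\sum_{j\ge n}2^{j/2}\rho_j(a)\ge10\gamma .
\end{equation}
Then $h_a:=\gamma\,\Sigma(a)^{-1}\sum_{j\ge n}2^{j/2}e_j(a)$ satisfies
conditions (1) and (2) of Definition \ref{def:peaks}.
\end{lemma}

\begin{proof}
Condition (1) follows from \eqref{Kato}. For (2), let $a$ and $a'$ be
independent with law $\mu$, and set
\[
 O_l:=\sum_{\max(i,j)=l}2^{(i+j)/2}\langle e_i(a),e_j(a')\rangle\qquad(l\ge n).
\]
Then $0\le O_l\le7\cdot2^l$ and
$\langle h_a,h_{a'}\rangle\le10^{-2}\sum_lO_l$. By \eqref{spread} and the
Cauchy--Schwarz inequality, the mean of $O_l$ is at most
$7\cdot2^l\exp(-2^l/5)$. So $O_l>2^{-l}$ with probability at most
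$7\cdot4^l\exp(-2^l/5)$. If $l$ is the largest index for which this happens,
then $\sum_{l'}O_{l'}\le14\cdot2^l+2^{1-n}$. If there is no such index, the sum
is at most $2^{1-n}$. The integral in (2) is therefore at most
\[
 \exp(2^{1-n})\Big[1+7\sum_{l\ge n}4^l\exp\big((0.14-0.2)2^l\big)\Big],
\]
which tends to $1$ as $n\to\infty$.
\end{proof}

We use the following form of the majorizing measure bound; see Talagrand
(2021, Chapter 3) and Mendel and Naor (2013). There is a universal $c_1>0$
such that every finite set $S$ carries a probability measure $\mu$ with
\begin{equation}\label{FT}
 \int_0^\infty\sqrt{\log\frac1{\mu(B(x,r))}}\,dr\ge c_1\,\E\max_{S}\eta
 \qquad\text{for all }x\in S .
\end{equation}

\begin{proposition}\label{pr:spatial}
There is a universal $c_2>0$ such that, whenever $0<\beta_0<\beta(x_0)$ and
$t>0$, the point $(t,x_0)$ has spatial hidden peaks of height $c_2\beta_0$.
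\end{proposition}

\begin{proof}
Fix $\epsilon\in(0,t\wedge1)$, and then a large $n$. The function
$r_{1/\epsilon}(x,x)$ is positive and continuous. So by \eqref{v:r} we can
choose a neighborhood $U$ of $x_0$, within distance $\epsilon$ of $x_0$, whose
$d$-diameter is at most $2^{-n}$ and at most $\inf_Uv(\cdot,\epsilon)^{1/2}$.
Choose a finite $S\subset U$ with $\E\max_S\eta\ge\beta_0$, and take $\mu$
from \eqref{FT}. We identify $x$ with $(t,x)$, and consider only points $x$ in
the support of $\mu$.

Define $R_j(x):=\sup\{r\ge0:\mu(B(x,r))\le\exp(-2^j)\}$. This vanishes for
large $j$, and $\mu(B(x,R_j(x)))\le\exp(-2^j)$. We split the integral in
\eqref{FT} at these radii to find that
\[
 c_1\beta_0\le2^{-n/2}+\sum_{j\ge n}2^{(j+1)/2}R_j(x).
\]
If $R_j(x)/4\ge2^{-j}$, let $\rho_j(x)$ be the largest power of two that is at
most $R_j(x)/4$. Otherwise let $\rho_j(x):=0$. Then
$R_j\le8\rho_j+4\cdot2^{-j}$. Hence, for large $n$,
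\[
 \sum_{j\ge n}2^{j/2}\rho_j(x)\ge c_1\beta_0/20 .
\]
This is the second half of \eqref{spread}, with $\gamma=c_1\beta_0/200$. When
$\rho_j(x)>0$, choose $\tau_j(x)\le\epsilon$ with
$v(x,\tau_j(x))=\rho_j(x)^2$. This defines $e_j(x)$.

It remains to verify the first half of \eqref{spread}. Fix $j$. The function
$\rho_j$ takes at most $j+1$ nonzero values. Let $\rho$ be one of them, and
put $G:=\{\rho_j=\rho\}$. For $y\in G$ let $\tau:=\tau_j(y)$ and
$G_y:=\{x\in G:\tau_j(x)\ge\tau\}$. Every $x\in G_y$ satisfies
\[
 r_{1/\tau}(x,x)\le4v(x,\tau)\le(2\rho)^2,\qquad\mu(B(x,4\rho))\le\exp(-2^j).
\]
So \eqref{gram} and Corollary \ref{cor:energy} give
\[
 \Big\|\int_{G_y}k_{x,\tau}\,\mu(dx)\Big\|^2
 \le4\int_{G_y}\!\int_{G_y}r_{1/\tau}\,d\mu\,d\mu\le128\rho^2\exp(-2^j).
\]
For $x\in G_y$, the functions $e_j(x)$ and $k_{x,\tau}/\rho$ agree on the
support of $e_j(y)$. Consequently,
$\langle e_j(y),\int_{G_y}e_j\,d\mu\rangle\le12\exp(-2^j/2)$. For any
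$x,y\in G$, either $x\in G_y$ or $y\in G_x$. Thus integration over $y$ yields
$\|\int_Ge_j\,d\mu\|^2\le24\exp(-2^j/2)$. We sum over the values of $\rho$ to
obtain
\[
 \Big\|\int e_j\,d\mu\Big\|\le5(j+1)\exp(-2^j/4)\le\exp(-2^j/5)
\]
for all $j\ge n$, provided that $n$ is large. Lemma \ref{lem:hide} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:point}, parts (2) and (3)]
Apply Propositions \ref{pr:spatial} and \ref{pr:osc} to $u$ and to $-u$, for
all intervals $[y_-,y_+]$ with rational endpoints. If $\beta(x)>0$, we obtain
(2), since $\Gamma(y)>y$ for $y<y_+$. If $\beta(x)=\infty$, then $\gamma$ is
arbitrary. Since $\Gamma(y)\to y_+$ as $\gamma\to\infty$, we obtain (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
By Theorem \ref{th:transfer}, (3) implies (2), which implies (1). If (1)
holds, then Theorem \ref{th:point}(2) and \eqref{nondeg} force $\beta\equiv0$.
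This is equivalent to (3).
\end{proof}

\section{\bf Joint continuity: Proof of Theorem \ref{th:joint}}\label{sec6}

In this section $\tau_j:=\exp(-2^j)$. The integral of
$s^{-1}(\log(1/s))^{-1/2}$ over $[\tau_{j+1},\tau_j]$ is a constant multiple
of $2^{j/2}$. So by \eqref{v:r},
\begin{equation}\label{sums}
 C^{-1}\sum_{j>n}2^{j/2}\sqrt{v(x,\tau_j)}\le I(x,\tau_n)
 \le C\sum_{j\ge n}2^{j/2}\sqrt{v(x,\tau_j)} .
\end{equation}
We begin with the linear equation. The packing inequality shows that, at each
scale, space has no more entropy than time does.

\begin{proposition}\label{pr:Gauss}
Suppose $\iota\equiv0$. Let $K$ be compact and $T>0$. Let $N_\delta(f)$ be the
supremum of $|f(a)-f(a')|$ over $a,a'\in[0,T]\times K$ at distance less than
$\delta$. Then
\[
 \lim_{\delta\downarrow0}\E N_\delta(H)=0\qquad\text{and}\qquad
 \lim_{\lambda\to\infty}\E\sup_{[0,T]\times K}|H_\lambda|=0 .
\]
\end{proposition}

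\begin{proof}
Let $\phi$ be a cutoff that equals $1$ on $K$, and fix $j\ge0$. For each
integer $i$ with $4^i\le4\varrho(1)$, choose a maximal subset of
$\{x\in K:r_{1/\tau_j}(x,x)\le4^i\}$ that is $2^{i+1}$-separated for $d$. By
Proposition \ref{pr:pack}, it has at most $2\cdot4^i\sE_1(\phi)/\tau_j$
points. Let $S_j$ be the union of these sets. Then $|S_j|\le C/\tau_j$, and
\[
 d(x,S_j)\le4\sqrt{r_{1/\tau_j}(x,x)}\le8\sqrt{v(x,\tau_j)}
 \qquad\text{for all }x\in K.
\]
Put $T_j:=([0,T]\cap\tau_j\mathbf Z)\times S_j$, so that $\log|T_j|\le C2^j$.

Fix $\lambda\ge0$, and let
$d_\lambda(a,a'):=\|H_\lambda(a)-H_\lambda(a')\|_2$. The constants below do
not depend on $\lambda$. We use \eqref{incr}, moving first in time and then in
space. It shows that each $a\in[0,T]\times K$ has an approximation
$a_j\in T_j$ with $d_\lambda(a,a_j)\le C\sqrt{v(x_a,\tau_j)}$. A union bound
shows that
\[
 \xi:=\sup_{j\ge0}\ \max_{a,a'\in T_j\cup T_{j+1}}
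 \frac{|H_\lambda(a)-H_\lambda(a')|}{2^{j/2}d_\lambda(a,a')}\qquad[0/0:=0]
\]
satisfies $\E\xi\le C$. Put
$\epsilon_n:=\sup_{x\in K}\sum_{j\ge n}2^{j/2}\sqrt{v(x,\tau_j)}$; this tends
to $0$ by \eqref{sums}. Since $H_\lambda(a_j)\to H_\lambda(a)$ in $L^2(\P)$,
we can sum along the chains $(a_j)_{j\ge n}$ and $(a_j')_{j\ge n}$. This
yields, for all $n$, $a$, and $a'$,
\[
 |H_\lambda(a)-H_\lambda(a')|\le C\xi\,\big[\epsilon_n+2^{n/2}d_\lambda(a,a')\big]
 \qquad\text{a.s.}
\]
The first assertion follows, because $d_0$ is continuous. For the second, take
$a'$ at time $0$. Then $H_\lambda(a')=0$ and
$d_\lambda(a,a')^2\le\varrho(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:joint}]
(1) It suffices to prove that $\|N_\delta(Z)\|_4\to0$ for all $K$ and $T$. If
$\sigma$ is bounded, this follows from Proposition \ref{pr:Gauss} and Lemma
\ref{lem:conv}(2) with $\lambda=0$.

Now let $F=K$ be compact, and use the norm
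$\tn{f}:=\|\sup_{[0,T]\times F}e^{-\lambda t}|f(t,x)|\|_4$. By Lemma
\ref{lem:conv}(2), the Picard iterates of \eqref{V} satisfy
\[
 \tn{V_{n+1}}\le C\,\E\sup_{[0,T]\times F}|H_\lambda|\cdot\big(\kappa_1+\kappa_2\tn{V_n}\big).
\]
For large $\lambda$ the coefficient of $\tn{V_n}$ is at most $1/2$. Hence
$\tn{V}<\infty$ by Fatou's lemma, and $\tn{Z}<\infty$ by Lemma
\ref{lem:couple} and Jensen's inequality. We may therefore apply Lemma
\ref{lem:conv}(2) to $g=\sigma(u)$, with $\lambda=0$ and
$Y_s:=\kappa_1+\kappa_2\|Z(s,\cdot)\|_F$. It gives
$\|N_\delta(Z)\|_4\le C\,\E N_\delta(H)\to0$.

(2) Let $0<\beta_0<\iota(x_0)$. As in the proof of Theorem \ref{th:point}, it
is enough to show that $(t,x_0)$ has hidden peaks of height $c_3\beta_0$, for
a universal $c_3>0$.

Fix $\epsilon\in(0,t)$, and a large $n$ with $2\tau_n\le\epsilon$. There is a
point $x$ within $\epsilon$ of $x_0$ such that $I(x,\tau_n)>\beta_0$. By
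\eqref{sums}, there is an $n'>n$ with
\[
 \sum_{n<j\le n'}2^{j/2}\sqrt{v(x,\tau_j)}\ge10c_3\beta_0 .
\]
[To omit the term $j=n$, choose $x$ so that in fact $I(x,\tau_{n+1})>\beta_0$.]
Let $\mu$ be uniform on the points $(t-i\tau_{n'},x)$, where $i$ is an integer
in $[0,\tau_n/\tau_{n'}]$. Put $e_j(a):=k_{a,\tau_j}/\|k_{a,\tau_j}\|$ for
$n<j\le n'$, and $e_j(a):=0$ otherwise. The unit vectors $e_j(a)$ and
$e_j(a')$ are orthogonal unless $|t_a-t_{a'}|<\tau_j$. Thus, for $n<j\le n'$,
\[
 \Big\|\int e_j\,d\mu\Big\|^2\le\frac{3\tau_j}{\tau_n}\le3\exp(-2^j/2).
\]
So \eqref{spread} holds for large $n$, and Lemma \ref{lem:hide} applies.
\end{proof}

\section{\bf Nonsymmetric L\'evy processes: Proof of Theorem \ref{th:Levy}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{th:Levy}]
Let $\Psi$ be the characteristic exponent of $X$. The process $\bar X$ has
local times iff $\int(1+\Re\Psi(\xi))^{-1}d\xi<\infty$, and in that case $X$
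has continuous transition densities $p_t(x,y)$; see Foondun, Khoshnevisan, and
Nualart (2011, \S3 and \S8). The symmetric process $\{\bar X_{t/2}\}$ has
exponent $\Re\Psi$. It satisfies \eqref{standing}, by Fourier inversion. Let
$p^\circ$ denote its transition densities, and define $r_\lambda$, $\eta$,
$d$, $v$, and $\sE$ in terms of this process. Then \S\ref{sec4} applies as it
stands. The symmetry of $X$ entered \S\ref{sec:prelim}, \S\ref{sec3}, and
\S\ref{sec5} at four places, which we now revisit.

First, \eqref{gram} holds with $p^\circ_{2s}$ on the right, by Plancherel's
theorem.

Second, in those sections the temporal bound in \eqref{incr} served only to
show that $H$ is continuous in $L^2(\P)$. Here the variance of
$H(t+\tau,x)-H(t,x)$ does not depend on $x$. It tends to $0$ with $\tau$,
because translation in time is continuous on $L^2$.

Third, the inequality in \eqref{Kato} remains valid. Indeed, for
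$0\le s\le\tau$,
\[
 (P*k_{a,\tau})(t-s,z)=\E_x\int_0^{\tau-s}p^\circ_{2r}(z,X_s)\,dr,
\]
and $p^\circ_{2r}(z,z')\le p^\circ_{2r}(0,0)$ for all $z$ and $z'$.

Fourth, we need \eqref{HS}. We take the cutoffs to be smooth. Write
$\alpha:=1+\Psi(\xi)$ and $\alpha':=1+\Psi(\xi')$. By Plancherel's theorem,
the integral in \eqref{HS} is a constant multiple of
\begin{equation}\label{HS:Levy}
 \iint|\hat\phi(\xi-\xi')|^2\,\Re\alpha\int_0^\infty|e^{-s\alpha}-e^{-s\alpha'}|^2\,ds\,d\xi\,d\xi' .
\end{equation}
A direct computation gives
\[
 \Re\alpha\int_0^\infty|e^{-s\alpha}-e^{-s\alpha'}|^2\,ds
 =\frac{\Re\alpha\,\Re(\alpha+\alpha')}{|\alpha+\overline{\alpha'}|^2}\,
 \frac{|\alpha-\alpha'|^2}{2\,\Re\alpha\,\Re\alpha'}
 \le\frac{|\alpha-\alpha'|^2}{2\,\Re\alpha\,\Re\alpha'} .
\]
The L\'evy--Khintchine formula and the Cauchy--Schwarz inequality show that
\[
 |\Psi(\xi')-\Psi(\xi)-\Psi(\xi'-\xi)|\le2\sqrt{\Re\Psi(\xi)\,\Re\Psi(\xi'-\xi)} .
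\]
Since $|\Psi(\xi)|\le C(1+\xi^2)$, it follows that
$|\alpha-\alpha'|^2\le C(1+|\xi-\xi'|^4)\Re\alpha$. Hence \eqref{HS:Levy} is
at most
\[
 C\int|\hat\phi(\xi)|^2(1+\xi^4)\,d\xi\int\frac{d\xi'}{1+\Re\Psi(\xi')}<\infty .
\]

The proofs of \S\ref{sec3} and \S\ref{sec5} now apply without further change.
Finally, $\eta$ is a stationary Gaussian process with continuous covariance.
By the dichotomy of Belyaev (1961), it is either continuous or unbounded on
every interval. That is, either $\beta\equiv0$ or $\beta\equiv\infty$.
\end{proof}

\section*{\bf References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}\small
\item Barlow, M. T. (1988). Necessary and sufficient conditions for the
continuity of local time of L\'evy processes. \emph{Ann. Probab.} 16,
1389--1427.
\item Baudoin, F., Chen, H., Chen, L., and Kj{\ae}rsgaard, S. (2026).
Intermittency for the parabolic Anderson model on spaces with sub-Gaussian
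heat kernel estimates. arXiv:2610.20421.
\item Belyaev, Yu. K. (1961). Continuity and H\"older's conditions for sample
functions of stationary Gaussian processes. \emph{Proc. Fourth Berkeley
Symp.}, Vol. II, 23--33.
\item Burkholder, D. L. (1973). Distribution function inequalities for
martingales. \emph{Ann. Probab.} 1, 19--42.
\item Dalang, R. C. (1999). Extending the martingale measure stochastic
integral with applications to spatially homogeneous s.p.d.e.'s.
\emph{Electron. J. Probab.} 4, no. 6.
\item Ehnes, T. (2019). Stochastic heat equations defined by fractal
Laplacians on Cantor-like sets. arXiv:1902.02175.
\item Eisenbaum, N., Foondun, M., and Khoshnevisan, D. (2011). Dynkin's
isomorphism theorem and the stochastic heat equation. \emph{Potential Anal.}
34, 243--260.
\item Foondun, M. and Khoshnevisan, D. (2009). Intermittence and nonlinear
parabolic stochastic partial differential equations. \emph{Electron. J.
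Probab.} 14, 548--568.
\item Foondun, M., Khoshnevisan, D., and Nualart, E. (2011). A local-time
correspondence for stochastic partial differential equations. \emph{Trans.
Amer. Math. Soc.} 363, 2481--2515. Section numbers refer to arXiv:0711.1913.
\item Foster, R. M. (1949). The average impedance of an electrical network.
\emph{Reissner Anniversary Volume}, 333--340.
\item Fukushima, M., \=Oshima, Y., and Takeda, M. (1994). \emph{Dirichlet
Forms and Symmetric Markov Processes}. De Gruyter.
\item Hajek, B. (1985). Mean stochastic comparison of diffusions. \emph{Z.
Wahrsch. Verw. Gebiete} 68, 315--329.
\item Hambly, B. and Yang, W. (2017). Continuous random field solutions to
parabolic SPDEs on p.c.f. fractals. arXiv:1709.00916.
\item Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric
Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Iscoe, I., Marcus, M. B., McDonald, D., Talagrand, M., and Zinn, J.
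(1990). Continuity of $\ell^2$-valued Ornstein--Uhlenbeck processes.
\emph{Ann. Probab.} 18, 68--84.
\item Khoshnevisan, D. and Sanz-Sol\'e, M. (2022). Optimal regularity of SPDEs
with additive noise. arXiv:2208.01728.
\item Marcus, M. B. and Rosen, J. (1992). Sample path properties of the local
times of strongly symmetric Markov processes via Gaussian processes.
\emph{Ann. Probab.} 20, 1603--1684.
\item Marcus, M. B. and Rosen, J. (2006). \emph{Markov Processes, Gaussian
Processes, and Local Times}. Cambridge University Press.
\item Mendel, M. and Naor, A. (2013). Ultrametric skeletons. \emph{Proc. Natl.
Acad. Sci. USA} 110, 19256--19262.
\item Sanz-Sol\'e, M. and Sarr\`a, M. (2002). H\"older continuity for the
stochastic heat equation with spatially correlated noise. \emph{Progr.
Probab.} 52, 259--268.
\item Shamov, A. (2016). On Gaussian multiplicative chaos. \emph{J. Funct.
Anal.} 270, 3224--3261.
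\item Surendranath, S. (2025). H\"older regularity for a class of nonlinear
stochastic heat equations. arXiv:2501.16261.
\item Talagrand, M. (2021). \emph{Upper and Lower Bounds for Stochastic
Processes}, second edition. Springer.
\item Walsh, J. B. (1986). An introduction to stochastic partial differential
equations. \emph{Lecture Notes in Math.} 1180, 265--439.
\end{list}
\end{document}
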